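\documentclass[aps,prb,twocolumn]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\begin{document}

\title{Fiber-coupled polarization-entangled photon source with spectral brightness beyond the Boyd--Kleinman limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present a design for a single-pass, bulk-crystal source of polarization-entangled photons whose fiber-coupled spectral brightness exceeds the optimum of a Sagnac source.
An odd-parity pump generates pairs in one even and one odd transverse mode, and these modes are sent to the two polarizations of a single-mode fiber (SMF).
In the standard paraxial model the collected state is an exact Bell state.
We prove that, for every longitudinal poling pattern, the best source of this kind is strictly brighter than the best Sagnac source, even if the Sagnac source may use arbitrary non-Gaussian modes.
For an ordinary periodically poled crystal, explicit modes give a focusing factor $h=1.153$.
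This is 8.0\% above the Boyd--Kleinman optimum $h=1.068$.
It also exceeds $h=1.105$, the exact maximum for a Sagnac source with circular Gaussian collection modes, any pump and any poling.
The work is theoretical, and no measured count rate is claimed.
\end{abstract}

\maketitle

\section{Introduction}

Entanglement distribution over lossy links calls for sources that deliver many pairs into SMFs per unit pump power and bandwidth.
Park et al.~\cite{Park} detected 2.06 MHz/mW/nm from spontaneous parametric down-conversion (SPDC) in a 30-mm ppKTP crystal inside a Sagnac interferometer, by matching the emission to the Gaussian fiber mode.
Selimovi\'c et al.~\cite{Selimovic} have since reported 4.24 MHz/mW/nm from a bulk ppLN Sagnac source, using a loss-corrected definition of the rate.

Such numbers depend on the material, wavelength and losses.
The optical design enters only through a dimensionless focusing factor $h$.
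For Gaussian beams and periodic poling its maximum is the Boyd--Kleinman value 1.068~\cite{BK,Bennink}, which remains the benchmark of current designs~\cite{Selimovic,Sevilla1}.
Optimized non-Gaussian beams add about 2\%~\cite{Magni}, and compensation of the Gouy phase adds about 4\%~\cite{LS,Major}.
Larger gains have been obtained with additional resources, such as a second crystal and a relay lens~\cite{Sevilla2}.
Here we consider one pass through one crystal, without a cavity or waveguide.

In this work, we use the fact that an SMF guides two polarizations and can therefore accept two transverse modes of the same emission.
The ingredients are known.
A Hermite--Gaussian (HG) pump produces spatial Bell states~\cite{Walborn,Yarnall,Kovlakov}, with Kovlakov et al.~\cite{Kovlakov} being closest to our setting, and spatial correlations can be converted into polarization entanglement~\cite{Shimizu,Perumangatt}.
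To our knowledge, it has not been shown that this route raises the attainable brightness.
We prove that it does so for every poling pattern, and we give a design that exceeds the single-pass optima quoted above.

In section 2, we set up the pair amplitude and derive the Sagnac benchmarks.
In section 3, we prove that two-mode collection is always brighter.
In section 4, we construct the explicit source and compare it with earlier designs.

\section{SPDC photon-pair amplitude in a poled bulk crystal}

We use the Boyd--Kleinman model: a CW pump, low gain, paraxial beams, no walk-off and no aperture.
Signal and idler diffract with the same wavenumber $k$, and the pump with $2k$.
For a reference Rayleigh range $z_R$, let $\tau=z/z_R$ and $\xi=L/2z_R$, where $L$ is the crystal length.
The transverse position $\mathbf r=(x,y)$ is measured in units of $(z_R/k)^{1/2}$.
A signal or idler mode obeys $i\partial_\tau u=-\frac12\nabla^2u$, and the pump obeys $i\partial_\tau p=-\frac14\nabla^2p$.
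Modes are normalized and are labeled by their profiles at $\tau=0$.

The poling pattern and the phase mismatch are described by a nonzero function $\chi(\tau)$, with $|\chi|\le1$ and $\chi=0$ for $|\tau|>\xi$.
Periodic poling gives $\chi=e^{i\sigma\tau}$, where $\sigma$ is tuned by temperature and signal wavelength.

By spectral brightness $B$ we mean the pair rate per unit pump power and unit signal wavelength, as seen through a narrow filter.
For emission into a normalized two-photon mode $\psi(\mathbf r_s,\mathbf r_i)$, first-order perturbation theory gives~\cite{BK,Bennink}
\begin{gather}
B=\frac{16\pi^2d_{\rm eff}^2L}{\epsilon_0n_pn_s\lambda^5}\,h,\qquad
h=\frac1{4\xi}\left|\int\chi\,O\,d\tau\right|^2,\label{B}\\
O(\tau)=\sqrt{2\pi}\int p^*(\mathbf r,\tau)\,\psi(\mathbf r,\mathbf r,\tau)\,d^2r .\nonumber
\end{gather}
Here $\lambda$ is the signal wavelength and $n_{p,s}$ are refractive indices.
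Matched Gaussian beams give $O=1/(1+i\tau)$, so $h$ has its usual normalization.

Introduce $\mathbf R=(\mathbf r_s+\mathbf r_i)/\sqrt2$ and $\boldsymbol\rho=(\mathbf r_s-\mathbf r_i)/\sqrt2$.
From now on $p$ denotes the rescaled pump $2^{-1/2}p(\mathbf R/\sqrt2)$, which is normalized and propagates exactly like the $\mathbf R$ dependence of $\psi$.
The partial overlap $\psi_p(\boldsymbol\rho)=\langle p|\psi\rangle_R$ therefore propagates freely in $\boldsymbol\rho$, and
\begin{equation}
O(\tau)=\sqrt\pi\,\psi_p(\boldsymbol\rho=0,\tau).\label{O}
\end{equation}
Expanding $\psi_p$ in plane waves, we obtain
\begin{equation}
h=|\langle p\otimes\phi|\psi\rangle|^2,\qquad
\hat\phi^*(\mathbf q)=\frac{f(q^2/2)}{4\sqrt{\pi\xi}},\label{phi}
\end{equation}
where $f(s)=\int\chi(\tau)e^{-is\tau}d\tau$.
Thus the crystal emits $p(\mathbf R)\phi(\boldsymbol\rho)$, and $\phi$ is even and nonzero.
Plancherel's theorem gives
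\begin{equation}
h\le\|\phi\|^2=\frac1{8\xi}\int_0^\infty|f|^2ds\le\frac\pi2 .\label{ceiling}
\end{equation}
This ceiling reflects the classical result that the total emission is independent of pump focusing~\cite{Kleinman}.

A Sagnac source divides the pump between two directions and collects one product mode $u\otimes v$ from each.
The two directions are related by complex conjugation and have the same optimum.
Every Sagnac source therefore satisfies $h\le h_1(\chi)$, where
\begin{equation}
h_1(\chi)=\sup_{p,u,v}|S_p(u,v)|^2,\quad
S_p(u,v)=\langle p\otimes\phi|u\otimes v\rangle .
\end{equation}

When the fibers are coupled by ordinary lenses, $u$ and $v$ are circular Gaussian beams, and the optimum over all pumps and polings can be found exactly.
The intensities are proportional to $\exp(-|\mathbf r-\mathbf r_j(\tau)|^2/w_j^2)$, with $w_j^2=z_j+(\tau-\tau_j)^2/z_j$ for $j=s,i$.
The Cauchy--Schwarz inequality gives
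\[
|O|^2\le2\pi\int|uv|^2d^2r\le\frac{2}{w_s^2+w_i^2}.
\]
Let $\kappa=(z_s^{-1}+z_i^{-1})/2$.
Since $(z_s+z_i)/2\ge1/\kappa$, there is a $\tau_0$ such that $(w_s^2+w_i^2)/2\ge\kappa^{-1}+\kappa(\tau-\tau_0)^2$.
The resulting bound on $\int|O|d\tau$ is largest for $\tau_0=0$, which gives
\begin{equation}
h\le\frac{\operatorname{arsinh}^2(\kappa\xi)}{\kappa\xi}<1.105 .\label{gauss}
\end{equation}
The maximum, 1.10465 at $\kappa\xi=3.32$, is attained by the Gouy-compensated design of Refs.~\cite{LS,Major}.

\section{Two-mode matching for efficient fiber coupling of SPDC photons}

Let the pump be odd under $\mathbf r\to-\mathbf r$, let $u$ be even, and let $v$ be odd.
Since $u$ and $v$ are orthogonal, a lossless passive converter can map $u$ to the $H$ mode and $v$ to the $V$ mode of one SMF.
One realization consists of a parity sorter~\cite{Leary}, a mode shaper in each arm~\cite{Morizur}, a half-wave plate and a polarizing beam splitter.
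Signal and idler pass through the same converter and are then separated by wavelength.

Parity gives $S_p(u,u)=S_p(v,v)=0$, and the evenness of $\phi$ gives $S_p(u,v)=S_p(v,u)$.
The collected state is therefore
\begin{equation}
|\Psi^+\rangle=\tfrac1{\sqrt2}\left(|HV\rangle+|VH\rangle\right)
\end{equation}
for every $\chi$, and hence at every temperature and detuning.
Its brightness is $h=2|S_p(u,v)|^2$, corresponding to $\psi=(u\otimes v+v\otimes u)/\sqrt2$.
Let $h_2(\chi)$ be the supremum of this quantity over all such $p$, $u$ and $v$.
Our general result is
\begin{equation}
h_2(\chi)>h_1(\chi)\quad\text{for every }\chi .\label{main}
\end{equation}

We prove it in four steps, treating transverse modes as states of a two-dimensional oscillator with phase-space points $\gamma\in\mathbb C^2$.
A displacement by $\gamma$ is a shift and tilt of the beam.
Displacing both photons by $\gamma$ displaces the $\mathbf R$ factor by $\sqrt2\gamma$ and leaves the $\boldsymbol\rho$ factor unchanged.
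It therefore does not change the brightness, provided the pump follows.

\emph{(i) The Sagnac optimum is attained.}
Because $S_p$ is symmetric,
\[
4S_p(u,v)=S_p(u+v,u+v)-S_p(u-v,u-v).
\]
With the parallelogram law, this shows that $h_1=\sup_{\|u\|=1}\|Q(u)\|^2$, where $Q(u)=\langle\phi|u\otimes u\rangle_\rho$.
Also $h_1>0$, because $\phi\neq0$.
We apply the usual concentration-compactness reasoning~\cite{Lions} to a maximizing sequence $u_j$.

Let $M(u)=\sup_\gamma|\langle\gamma|u\rangle|$ be the largest overlap with a coherent state.
For a coherent state $|\eta\rangle$ in $\boldsymbol\rho$,
\begin{multline*}
\|\langle\eta|u\otimes u\rangle_\rho\|^2\\
=\int\frac{d^4\gamma}{\pi^2}
\left|\left\langle\tfrac{\gamma+\eta}{\sqrt2}\Big|u\right\rangle
\left\langle\tfrac{\gamma-\eta}{\sqrt2}\Big|u\right\rangle\right|^2\le4M(u)^2 .
\end{multline*}
Approximating $\phi$ within $\varepsilon$ by a finite sum of coherent states gives $\|Q(u)\|\le\varepsilon+C_\varepsilon M(u)$.
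Hence $M(u_j)$ stays bounded away from zero.
After displacing each $u_j$ and passing to a subsequence, $u_j=u+\delta_j$ with $u\ne0$ and $\delta_j\to0$ weakly.

Now $Q(u_j)=Q(u)+2K\delta_j+Q(\delta_j)$, where $K\delta=\langle\phi|u\otimes\delta\rangle_\rho$.
The kernel of $K$ is $2\phi^*(\mathbf R-\sqrt2\mathbf r)\,u(\sqrt2\mathbf R-\mathbf r)$, which is square integrable.
So $K$ is compact and $\|K\delta_j\|\to0$.
Moreover, $Q(\delta_j)\to0$ weakly.
With $\nu=\|u\|^2\in(0,1]$, it follows that
\[
h_1=\|Q(u)\|^2+\lim\|Q(\delta_j)\|^2\le h_1\left[\nu^2+(1-\nu)^2\right].
\]
This forces $\nu=1$.
Thus $u$ is optimal, with pump $p=Q(u)/\sqrt{h_1}$.

\emph{(ii) The optimum can be folded into a two-mode source.}
Let $\Pi_\gamma$ be the reflection about the phase-space point $\gamma$, and define
\[
W_u(\gamma)=\langle u|\Pi_\gamma|u\rangle,\qquad
W_p(\gamma)=\langle p|\Pi_{\sqrt2\gamma}|p\rangle .
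\]
Up to normalization and a change of scale, these are the Wigner functions of $u$ and $p$~\cite{Royer}.
With $u_\pm=(u\pm\Pi_\gamma u)/2$, consider
\[
\psi=u\otimes u-\Pi_\gamma u\otimes\Pi_\gamma u
=2(u_+\otimes u_-+u_-\otimes u_+).
\]
Once $\gamma$ is moved to the origin, $u_+$ is even and $u_-$ is odd, so $\psi$ has the form required for $h_2$.
Since $\phi$ is even, $\langle\phi|\psi\rangle_\rho=\sqrt{h_1}\,(p-\Pi_{\sqrt2\gamma}p)$.
This function is odd, and we take it as the pump.
The squared norms of $\psi$ and $\langle\phi|\psi\rangle_\rho$ are $2(1-W_u^2)$ and $2h_1(1-W_p)$.
Hence
\begin{equation}
h_2\ge h_1\,\frac{1-W_p(\gamma)}{1-W_u(\gamma)^2}\label{fold}
\end{equation}
whenever $W_u^2<1$.
If $W_u^2=1$, then $\psi=0$ and so $W_p=1$.

\emph{(iii) Folding gives a strict gain unless $u$ is Gaussian.}
Suppose that $h_2\le h_1$.
Step (ii) then implies $W_p\ge W_u^2\ge0$ everywhere.
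Hudson's theorem states that a pure state with a nonnegative Wigner function is Gaussian, in any number of dimensions~\cite{Hudson,Soto}.
So $p$ is Gaussian.
The normalization of $p$ and the purity of $u$ give
\[
\int W_p\,d^4\gamma=\frac{\pi^2}{16}=\int W_u^2\,d^4\gamma .
\]
By continuity, $W_u^2=W_p>0$ everywhere.
Then $W_u$ has constant sign, which is positive because its integral is positive.
Hence $u$ is Gaussian too.

\emph{(iv) A Gaussian $u$ is also surpassed.}
Center $u$ and use the Bargmann representation in which it is the vacuum.
Signal and idler states become entire functions of $\boldsymbol\alpha$ and $\boldsymbol\beta\in\mathbb C^2$.
The monomials $\alpha_1^j\alpha_2^l/\sqrt{j!\,l!}$ are orthonormal.
The variables for $\mathbf R$ and $\boldsymbol\rho$ are $(\boldsymbol\alpha\pm\boldsymbol\beta)/\sqrt2$.

The state $\phi$ becomes an even function $F(\boldsymbol\alpha-\boldsymbol\beta)$, with $|F(0)|^2=\|Q(u)\|^2=h_1$.
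The odd pump $(\alpha_1+\beta_1)/\sqrt2$ emits $(\alpha_1+\beta_1)F(\boldsymbol\alpha-\boldsymbol\beta)/\sqrt2$.
Collecting the even mode $u=1$ and the odd mode $v\propto\beta_1F(\boldsymbol\beta)$ gives
\[
h_2\ge\|\beta_1F\|^2\ge\|F\|^2\ge|F(0)|^2=h_1 .
\]
The last inequality is strict unless $F$ is constant, that is, unless $\phi$ is Gaussian.

A Gaussian $\phi$ in Eq.~(\ref{phi}) would require $f(s)=Ce^{-\mu s}$ for $s>0$, with $C\neq0$ and $\operatorname{Re}\mu>0$.
The crystal is finite, so $f$ is entire and this identity would hold for all real $s$.
That is impossible, because $|f(s)|\le2\xi$ on the real axis.
The assumption $h_2\le h_1$ is contradicted, and Eq.~(\ref{main}) is proved.

\section{Polarization-entangled photon source with a periodically poled crystal}

We now construct explicit modes.
The pump is the HG$_{10}$ beam with Rayleigh range $z_R$.
The collection modes are, before normalization,
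\[
u=\sum_{n=0}^3a_nU_n,\qquad v=\sum_{m=0}^3b_mV_m,
\]
with the coefficients in Table~\ref{coef} and the waist profiles
\begin{align}
U_n&=\frac{(1-n)L_n(r^2)+(x^2-y^2)L^{2}_{n-1}(r^2)}{2^n\sqrt\pi}\,e^{-r^2/2},\nonumber\\
V_m&=\frac{\sqrt2\,x\,L^1_m(r^2)}{2^m\sqrt\pi}\,e^{-r^2/2}.\label{modes}
\end{align}
Here $L_n^l$ are associated Laguerre polynomials and $L^2_{-1}=0$.
Each family is orthogonal, and
\[
\|U_n\|^2=4^{-n}\left[1+\tfrac32n(n-1)\right],\quad
\|V_m\|^2=4^{-m}(1+m).
\]

To evaluate $O(\tau)$, we use the Bargmann representation with vacuum $e^{-r^2/2}/\sqrt\pi$.
With $t=\alpha_x^2+\alpha_y^2$, Eq.~(\ref{modes}) becomes
\[
U_n=\frac{t^{n-1}(t-2n\alpha_x^2)}{(-4)^nn!},\qquad
V_m=\frac{\alpha_xt^m}{(-4)^mm!}.
\]
Projecting $(u\otimes v+v\otimes u)/\sqrt2$ on the pump leaves the polynomial $u\,\partial_xv-v\,\partial_xu$, evaluated at $1/\sqrt2$ times the $\boldsymbol\rho$ variable.
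Writing $c^2=\alpha_x^2/t$, differentiation gives
\begin{multline*}
U_n\partial_xV_m-V_m\partial_xU_n\\
=\frac{t^{n+m}\left[1+2mc^2+4n(n-m-1)c^4\right]}{(-4)^{n+m}\,n!\,m!}.
\end{multline*}

Let $\zeta=(1-i\tau)/(1+i\tau)$.
A monomial of degrees $(2j,2l)$ in the $\boldsymbol\rho$ variable represents an HG beam with on-axis value
\[
\frac{(2j-1)!!\,(2l-1)!!\,(-\zeta)^{j+l}}{\sqrt\pi\,(1+i\tau)} .
\]
These have the form of isotropic Gaussian moments.
Including the factor $1/\sqrt2$, Eq.~(\ref{O}) therefore amounts to replacing $t^N$, $c^2$ and $c^4$ by $N!(-\zeta)^N$, $1/2$ and $3/8$, and dividing by $1+i\tau$.
The result is
\begin{gather}
O(\tau)=\frac{\sum_{N=0}^6o_N\zeta^N}{\|u\|\|v\|(1+i\tau)},\quad
o_N=\sum_{n+m=N}a_nb_mg_{nm},\nonumber\\
g_{nm}=\binom{n+m}{n}\frac{1+m+\frac32n(n-m-1)}{4^{n+m}} .
\end{gather}

For periodic poling, it remains to compute
\[
c_N=\int_{-\xi}^{\xi}e^{i\sigma\tau}e_N\,d\tau,\qquad e_N=\frac{\zeta^N}{1+i\tau}.
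\]
Let $\theta=\arctan\xi$.
The first integral satisfies $\partial_\sigma c_0+c_0=2\sin(\sigma\xi)/\sigma$ and equals $2\theta$ at $\sigma=0$, so
\begin{equation}
c_0=2e^{-\sigma}\left[\theta+\operatorname{Im}\sum_{j\ge1}\frac{(\sigma+i\sigma\xi)^j}{j\cdot j!}\right].\label{c0}
\end{equation}
Integrating $2e_N'=-i[Ne_{N-1}+(2N+1)e_N+(N+1)e_{N+1}]$ against $e^{i\sigma\tau}$ gives the others:
\begin{multline}
(N+1)c_{N+1}=(2\sigma-2N-1)c_N-Nc_{N-1}\\
+4\cos\theta\,\sin[(2N+1)\theta-\sigma\xi].\label{rec}
\end{multline}
As a check, Eq.~(\ref{c0}) at $\xi=2.84$ and $\sigma=0.573$ gives the Boyd--Kleinman value $c_0^2/4\xi=1.068$.

\begin{table}[t]
\caption{Mode coefficients and overlaps for $\xi=2.5$, $\sigma=0.72$.}
\begin{tabular}{crrrr}
\hline
$N$ & $a_N$ & $b_N$ & $o_N$ & $c_N$\\
\hline
0 & 1 & 1 & 1 & 3.23173\\
1 & 0.15 & 0.15 & 0.112500 & 0.57128\\
2 & $-0.40$ & $-0.40$ & $-0.173594$ & $-1.33350$\\
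3 & 0.25 & 0.20 & 0.045938 & 0.78226\\
4 & & & 0.003574 & 0.00425\\
5 & & & $-0.001367$ & $-0.48663$\\
6 & & & $-0.000122$ & 0.53511\\
\hline
\end{tabular}
\label{coef}
\end{table}

We choose $\xi=2.5$ and $\sigma=0.72$.
Then $\theta=1.190290$, and twelve terms of the series in Eq.~(\ref{c0}) give the imaginary part 2.129397 with a remainder below $10^{-6}$.
Equation~(\ref{rec}) yields the last column of Table~\ref{coef}, from which $\sum_No_Nc_N=3.56404$.
The norms are $\|u\|^2=1.055391$ and $\|v\|^2=1.043750$.
Therefore
\begin{equation}
h=\frac{3.56404^2}{10\times1.055391\times1.043750}=1.153 .\label{value}
\end{equation}
This is 8.0\% above the Boyd--Kleinman optimum and 4.4\% above the bound of Eq.~(\ref{gauss}).
The coefficients are rounded trial values, so Eq.~(\ref{value}) is a lower bound on $h_2$.

The origin of the gain can be seen perturbatively.
The sharp ends of the crystal give $\phi$ non-Gaussian components, the largest being $c_2$.
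Reshaping one Gaussian mode per photon recovers, to lowest order, a fraction $2/16$ of the weight of this component.
With the HG$_{10}$ pump and two modes per photon, the fraction is $g_{20}+g_{02}=7/16$.

\begin{table*}[t]
\centering
\caption{Theoretical single-pass optima. The last column is the lossless in-fiber brightness from Eq.~(\ref{B}) for 30-mm ppKTP at 810 nm. $^*$Ref.~\cite{LS} quotes a gain of 4.4\% over the first row, which would be $h=1.115$; Eq.~(\ref{gauss}) gives 3.5\%.}
\begin{tabular}{lllcc}
\hline
Reference & Collection per photon & Poling & $h$ & $B$ (MHz/mW/nm)\\
\hline
Boyd and Kleinman~\cite{BK}, Bennink~\cite{Bennink} & one Gaussian mode & periodic & 1.068 & 65\\
Magni~\cite{Magni} & one optimized mode & periodic & $\approx1.09$ & $\approx67$\\
Lastzka and Schnabel~\cite{LS}, Major et al.~\cite{Major} & one Gaussian mode & Gouy-compensated & 1.105$^*$ & 68\\
this work & two modes & periodic & 1.153 & 71\\
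ceiling, Eq.~(\ref{ceiling}) & all modes & any & $\pi/2$ & 96\\
\hline
\end{tabular}
\label{compare}
\end{table*}

For the crystal of Park et al.~\cite{Park}, $L=30$ mm and $d_{\rm eff}=12$ pm/V.
With $\lambda=810$ nm, $n_s=1.84$ and $n_p=1.96$, the prefactor in Eq.~(\ref{B}) is 61.3 MHz/mW/nm.
The design requires $z_R=6$ mm, which corresponds to waist parameters of about 20 $\mu$m for the pump and 29 $\mu$m for the collection modes.
Table~\ref{compare} lists the resulting brightness together with the earlier optima.
These values exclude all losses and cannot be compared directly with the measured 2.06 MHz/mW/nm, which is a detected rate divided by a full width at half maximum.
The improvement due to the present design is the ratio of the $h$ values.

Two practical limitations remain.
First, the gain over the Boyd--Kleinman design survives only if the converter transmits, per photon, more than 96.2\% as much as the optics it replaces.
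Second, like the benchmarks in Table~\ref{compare}, the calculation neglects the differences between the diffraction wavenumbers and the values $k$, $k$ and $2k$.
In ppKTP the largest difference is about 6\%, for the pump.
For Gaussian beams it multiplies $O$ by $(1+0.03i\tau)^{-1}$, which is mainly a shift of $\sigma$.
We have not carried this correction through for the modes of Eq.~(\ref{modes}).

\section{Conclusion}

Within the standard paraxial model, the Sagnac geometry is never the brightest single-pass way to deliver polarization-entangled pairs into SMFs.
For every longitudinal poling pattern, collecting one even and one odd mode from an odd pump gives an exact Bell state at strictly higher spectral brightness.
With a periodically poled crystal and an HG$_{10}$ pump, the modes given here reach $h=1.153$, beyond both the Boyd--Kleinman value and its Gouy-compensated refinement.
The best possible two-mode value lies between this number and $\pi/2$.
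Its exact determination, the broadband heralding efficiency of the design, and an experimental demonstration remain open.

\end{document}
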